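\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uc}{\overline{U}}

\title{Coloring Graphs With No Half-Integral Clique Immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that graphs with no half-integral immersion of $K_t$ are $(1+o(1))t$-colorable. Here half-integral means that an edge may lie on two paths of the immersion. The leading constant is best possible. Thus the immersion analogue of Hadwiger's Conjecture holds asymptotically, for all graphs, up to congestion two.
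\end{abstract}

\section{Introduction}

Hadwiger's Conjecture predicted that chromatic number $t$ forces a $K_t$-minor. A recent preprint gives a counterexample~\cite{OpenAI}, and the odd variant fails by a factor of at least $3/2-o(1)$~\cite{KSSW}. The corresponding question for immersions, due to Lescure and Meyniel~\cite{LM} and to Abu-Khzam and Langston~\cite{AL}, is still open. It asks whether chromatic number $t$ forces $t$ vertices that are pairwise joined by edge-disjoint paths. The best published bound needs chromatic number about $3.54t$~\cite{GLW}. For Churchley's totally odd version~\cite{Churchley}, a linear bound was obtained by McFarland~\cite{McFarland}. These results settle the order of growth, but the conjectures are about the leading constant, which they predict to be $1$.

Here we obtain the constant $1$ for the standard relaxation of edge-disjointness. A \emph{half-integral immersion} of $K_t$ in a graph $G$ consists of $t$ distinct vertices and a path between each two of them, such that every edge of $G$ lies on at most two of the paths. Our main result is the following.

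\begin{theorem}\label{thm:main}
For every $\eps>0$ and every sufficiently large $t$, every graph with no half-integral immersion of $K_t$ is $\lfloor(1+\eps)t\rfloor$-colorable.
\end{theorem}

The graph $K_{t-1}$ shows that the leading constant cannot be improved, however often edges may be reused. To our knowledge, no bound better than $3.54t+\mathcal O(1)$ has appeared even for half-integral immersions. Since $\chi(G)\ge |V(G)|/\alpha(G)$, we also get a half-integral, asymptotic form of a conjecture of Bustamante, Quiroz, Stein, and Zamora~\cite{BQSZ}.

\begin{corollary}
Every $n$-vertex graph $G$ contains a half-integral immersion of a clique on $(1-o(1))n/\alpha(G)$ vertices, where $o(1)\to0$ as $n/\alpha(G)\to\infty$.
\end{corollary}

We prove Theorem~\ref{thm:main} by combining two results whose ranges meet exactly. Following Holroyd~\cite{Holroyd} and Martinsson and Steiner~\cite{MS}, we call $X\subseteq V(G)$ \emph{$k$-colorful} if $G$ is $k$-colorable and every proper $k$-coloring of $G$ uses all $k$ colors on $X$. Deleting a vertex from a $(k+1)$-critical graph makes its neighborhood $k$-colorful.

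\begin{theorem}\label{thm:colorful}
For every $\eps>0$ and every sufficiently large $k$, every graph with a $k$-colorful set of size at most $5k/3$ contains a half-integral $K_t$-immersion for all $t\le(1-\eps)k$.
\end{theorem}

\begin{theorem}\label{thm:degree}
For every $\eps>0$ and every sufficiently large $d$, every graph of minimum degree at least $d$ contains a half-integral $K_t$-immersion for all $t\le(3/5-\eps)d$.
\end{theorem}

We do not prove the original conjecture, even asymptotically: both arguments use the second copy of each edge. We also do not control the parity of the paths, so Churchley's conjecture remains open even half-integrally.

\subsection{Related work}

The conjecture that motivates this paper is the following. Lescure and Meyniel posed it for \emph{strong} immersions, in which no path passes through one of the $t$ chosen vertices.

\begin{conjecture}[\cite{AL,LM}]\label{conj}
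Every graph with no $K_t$-immersion is $(t-1)$-colorable.
\end{conjecture}

Conjecture~\ref{conj} holds for $t\le7$~\cite{DKMO,LM}. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide~\cite{DDFMMS} showed that minimum degree $200t$ forces a $K_t$-immersion. This was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan~\cite{DY} and to $7t+7$ by Gauthier, Le, and Wollan~\cite{GLW}, who also proved that chromatic number $3.54t+4$ suffices. McFarland~\cite{McFarland} reduced the totally odd problem to this one up to a constant factor, by writing a graph with no totally odd $K_t$-immersion as the union of a bipartite graph and a graph with no $K_{\mathcal O(t)}$-immersion.

The constant $1$ is known for restricted classes. Liu, Wang, and Yang~\cite{LWY} obtained it asymptotically for graphs without a fixed complete bipartite subgraph, and Fox, Pach, and Suk~\cite{FPS} treated graphs with at most $(1.64-o(1))t$ vertices. Dahlke~\cite{Dahlke} recently proved Conjecture~\ref{conj} for graphs with independence number two, and Deng and Wu~\cite{DW} extended this to strong immersions. For larger independence number see Bustamante~\cite{Bustamante}.

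\subsection{Comparison to previous approaches}

Earlier coloring arguments~\cite{AL,GLW} fix the neighborhood $X$ of a vertex in a critical graph and join its vertices by Kempe chains. A vertex that is alone in its color on $X$ is then joined to one vertex of every other color. We instead use all the edges incident with a color class, and we allow $X$ to move. If a class cannot be linked to almost all of $X$, then a minimum cut gives a much smaller colorful set, at the cost of one color. After losing $\mathcal O(\sqrt k)$ colors, every class is linked to almost all of $X$. An edge is incident with two classes, and this is where congestion two enters. Menger's theorem is applied to the edges incident with an independent set in~\cite{Bustamante} as well, there to add one vertex to an existing immersion.

For Theorem~\ref{thm:degree} we split off edges as in~\cite{DDFMMS,DY,GLW}, but only to reach a graph with large cuts, chosen in the manner of Mader~\cite{Mader}. We then give the senders equal shares of every edge. This turns the routing problem into separate single-commodity problems, for which cuts are the only obstruction. The fractional solution is rounded by the method of Haxell and R\"odl~\cite{HR} and Yuster~\cite{Yuster}. That method needs a graph on $\mathcal O(t)$ vertices. We reduce to this case using a variant of the expanders of Koml\'os and Szemer\'edi~\cite{KS}, which were applied to immersions in~\cite{LWY}.

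\section{Preliminaries}

Graphs are finite and simple unless they are called multigraphs. For $U\subseteq V(G)$ we write $\Uc$ for its complement, $e(U)$ for the number of edges inside $U$, and $\partial U$ for the set of edges between $U$ and $\Uc$. A function on a set is extended to subsets by summation.

A multigraph $G$ \emph{immerses} $H$ if the vertices of $H$ can be mapped injectively to $V(G)$, and its edges to edge-disjoint paths with the corresponding ends. This relation is transitive. To \emph{split off} two edges $uv$ and $vw$ is to replace them by an edge $uw$; the result is immersed in $G$. Let $2G$ be obtained from $G$ by doubling every edge. Then $G$ has a half-integral $K_t$-immersion exactly when $2G$ immerses $K_t$. If $G$ immerses $H$, then $2G$ immerses $2H$.

The following simple lemma lets us ignore a few missing paths.

\begin{lemma}\label{lem:complete}
Let $\eta>0$ and $n\ge1/\eta$. Every $n$-vertex graph with at most $\eta^2n^2$ non-edges immerses $K_t$ for all $t\le(1-7\eta)n$.
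\end{lemma}
\begin{proof}
We may assume $\eta<1/7$. Delete the at most $2\eta n$ vertices with more than $\eta n$ non-neighbors. Let $W$ consist of $\lfloor4\eta n\rfloor+1$ of the remaining vertices, and let $T$ be the rest, so $|T|\ge(1-7\eta)n$. Join the non-adjacent pairs $u,v\in T$ one at a time by paths $uwv$ with $w\in W$. Each of $u,v$ has at most $\eta n$ non-neighbors in $W$ and at most $\eta n$ used edges to $W$, so some $w$ is always available.
\end{proof}

We use the max-flow min-cut theorem, Vizing's theorem, Hoeffding's inequality, and Szemer\'edi's regularity lemma with its counting lemma. We also use Nash's theorem~\cite{Nash} that every finite game has an equilibrium in mixed strategies, and the following two results.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $\ell$ and $\gamma>0$ there is $\alpha>0$ with the following property. Let $x$ be a nonnegative weighting of the edges of a hypergraph whose edges have size at most $\ell$. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\alpha$. Then there is a matching of size at least $(1-\gamma)\sum_e x(e)$.
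\end{theorem}

Let $P$ be a symmetric stochastic matrix indexed by a set $V$. For nonempty $S\subseteq V$ and $h\in\mathbb R^V$, put
\[
\Phi(S)=\frac1{|S|}\sum_{x\in S,\,y\notin S}P(x,y),\qquad
\mathcal E(h)=\langle h,h-Ph\rangle=\frac12\sum_{x,y}P(x,y)(h(x)-h(y))^2 .
\]
Norms of vectors are Euclidean.

\begin{theorem}[Cheeger's inequality; see~\cite{GMT,SJ}]\label{thm:cheeger}
Let $\varphi\ge0$. Then $\mathcal E(h)\ge\varphi^2\|h\|^2/2$ in each of the following cases.
\begin{enumerate}
\item $h\ge0$, and $\Phi(S)\ge\varphi$ for every nonempty subset $S$ of the support of $h$.
\item $h(V)=0$, and $\Phi(S)\ge\varphi$ whenever $0<|S|\le|V|/2$.
\end{enumerate}
\end{theorem}

\section{From colorful sets to immersions}

In this section we prove Theorem~\ref{thm:colorful}. We first find a colorful set to which every color class is well linked. The linking paths define an auxiliary digraph, and we then find the clique in that digraph.

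Let $X$ be an $m$-colorful set in a graph $H$, and let $I$ be a color class of an $m$-coloring of $H$. An \emph{$I$-linkage} is a family of edge-disjoint paths that use only edges incident with $I$, start in $X\cap I$, and end at distinct vertices of $X\setminus I$.

\begin{lemma}\label{lem:move}
If the maximum size of an $I$-linkage is $f$, then $H\setminus I$ has an $(m-1)$-colorful set of size at most $f$.
\end{lemma}
\begin{proof}
Take the edges incident with $I$, identify $X\cap I$ to a source, and join each vertex of $X\setminus I$ to a new sink by one edge. By Menger's theorem there is a set $Y\subseteq V(H)$ containing $X\cap I$ such that
\[
f=|F|+|(X\setminus I)\cap Y|,
\]
where $F$ is the set of edges of $\partial Y$ incident with $I$. Let $X'$ consist of $(X\setminus I)\cap Y$ and the ends outside $I$ of the edges in $F$. Then $|X'|\le f$.

The graph $H\setminus I$ is $(m-1)$-colorable. Suppose that one of its $(m-1)$-colorings has a class $J$ disjoint from $X'$. Then no edge between $I$ and $J$ lies in $\partial Y$. So we may replace $I$ and $J$ by
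\[
(I\setminus Y)\cup(J\cap Y)\quad\text{and}\quad(I\cap Y)\cup(J\setminus Y)
\]
to obtain a proper $m$-coloring of $H$. The first of these classes misses $X$, because $X\cap I\subseteq Y$ and $X\cap J\cap Y\subseteq X'\cap J=\varnothing$. This contradicts that $X$ is $m$-colorful.
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose $G$ has a $k$-colorful set $X_0$ with $|X_0|\le2k$. Then some induced subgraph $H$ of $G$ has an $m$-colorful set $X$, where $k-2\sqrt k\le m\le k$ and $|X|\le|X_0|$, such that every class $I$ of every $m$-coloring of $H$ has an $I$-linkage of size at least $|X|-\sqrt k$.
\end{lemma}
\begin{proof}
Choose an induced subgraph $H$, an integer $m\le k$, and an $m$-colorful set $X$ of $H$ so as to minimize $|X|+(k-m)\sqrt k$. Comparison with $(G,k,X_0)$ gives the bounds on $m$ and $|X|$. If the maximum size of an $I$-linkage were less than $|X|-\sqrt k$, then Lemma~\ref{lem:move} would give a better choice.
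\end{proof}

We now study the auxiliary digraph. Its \emph{underlying multigraph} has one edge for each arc, so two opposite arcs give parallel edges.

\begin{lemma}\label{lem:digraph}
Let $0<\eta\le1/3$ and let $m$ be sufficiently large. Let $D$ be a digraph on at most $(5/3+\eta)m$ vertices, partitioned into $m$ nonempty classes. Suppose that every vertex has exactly one in-neighbor in each class other than its own. Then the underlying multigraph of $D$ immerses an $m$-vertex graph with at most $\eta m^2$ non-edges.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_q$ be the classes of size at least two, and let $S$ be the union of the other classes. Every vertex of $S$ has an arc to every other vertex. Since $D$ has at least $m+q$ vertices,
\[
q\le(2/3+\eta)m\quad\text{and}\quad|S|=m-q\ge(1/3-\eta)m.
\]

Consider the game in which player $i\in\{1,\dots,q\}$ picks a vertex $a_i\in X_i$ and is paid the number of out-neighbors of $a_i$ among the other picks. Choose $a_1,\dots,a_q$ independently according to a mixed equilibrium. For $u\in X_i$, let $\mu(u)$ be the expected number of out-neighbors of $u$ among the $a_j$ with $j\ne i$. Each such $a_j$ has exactly one in-neighbor in $X_i$, so $\mu(X_i)=q-1$. In an equilibrium $a_i$ maximizes $\mu$ on $X_i$. Hence $\mu(w)\le q/2$ for every $w\in X_i\setminus\{a_i\}$.

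Put $T=S\cup\{a_1,\dots,a_q\}$ and $W=V(D)\setminus T$, so $|T|=m$ and $|W|\le m$. By Hoeffding's inequality and a union bound, we may fix the picks so that every $w\in W$ has at most
\[
q/2+\eta m/2-1\le(1/3+\eta)m-1
\]
out-neighbors among the picks in other classes.

Every pair in $T$ that is joined by an arc uses that arc as its path. The remaining pairs have the form $\{a_i,a_j\}$. For such a pair, let $w\in X_i$ be the in-neighbor of $a_j$, and let $w'\in X_j$ be the in-neighbor of $a_i$. Both lie in $W$. The edges $ww'$ obtained in this way form a simple graph $\Gamma$ on $W$ of maximum degree at most $(1/3+\eta)m-1$.

By Vizing's theorem, $E(\Gamma)$ is a union of at most $(1/3+\eta)m$ disjoint matchings. Assign distinct vertices of $S$ to as many of these matchings as possible. At most $2\eta m$ matchings are left over, and they contain at most $\eta m^2$ edges. If $ww'$ lies in the matching assigned to $x\in S$, join $a_i$ to $a_j$ by the path $a_iw'xwa_j$, using the arcs
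\[
w'\to a_i,\qquad x\to w',\qquad x\to w,\qquad w\to a_j.
\]
The first and last arcs determine the pair $\{i,j\}$. The middle arcs are used only once because $x$ serves a matching. So all the paths are edge-disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
Fix $\eta>0$ small in terms of $\eps$. Take $H,m,X$ from Lemma~\ref{lem:stable} and fix an $m$-coloring of $H$. It partitions $X$ into $m$ nonempty classes, and $|X|\le(5/3+\eta)m$ for large $k$.

For each color class $I$ choose an $I$-linkage of size at least $|X|-\sqrt k$. Define a digraph $D_0$ on $X$ with one arc for each of these paths, directed from its start to its end. An edge of $H$ is incident with exactly two color classes, so it lies on at most two of the paths. Hence $2G$ immerses the underlying multigraph of $D_0$.

Every vertex of $D_0$ has at most one in-neighbor in each other class. Adding at most $\sqrt k$ dummy arcs out of each class gives a digraph $D$ as in Lemma~\ref{lem:digraph}. Apply that lemma and discard the at most $m\sqrt k\le\eta m^2$ paths that use a dummy arc. We find that $2G$ immerses an $m$-vertex graph with at most $2\eta m^2$ non-edges. Since $m\ge k-2\sqrt k$, the result follows from Lemma~\ref{lem:complete}.
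\end{proof}

\section{Small graphs of large average degree}

In this section we treat graphs with $\mathcal O(k)$ vertices and average degree at least $5k/3$. We pass to an immersed graph with large cuts, route a clique in it fractionally, and then round. Throughout the section, $k$ is a positive multiple of $6$.

\begin{lemma}\label{lem:core}
Every graph $G$ of average degree at least $5k/3$ immerses a graph $H$ with more than $k$ vertices such that
\begin{enumerate}
\item $|\partial U|\ge\frac k2\min\{|U|,|\Uc|,2k/3\}$ for every $U\subseteq V(H)$,
\item $H$ has minimum degree at least $5k/6$, and
\item $H$ has minimum degree at least $k$ or contains a clique of size $2k/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=5k/6$ and $b=k^2/3$. Call an $n$-vertex graph \emph{heavy} if $n\ge k$ and it has at least $an-b$ edges. The graph $G$ is heavy. Since $ak-b=k^2/2$, every heavy graph has more than $k$ vertices. Let $H$ be a heavy graph immersed in $G$ with as few vertices as possible.

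For $v\in V(H)$, choose a maximal family of disjoint non-adjacent pairs in $N(v)$, say $\nu$ of them. Splitting off these pairs at $v$ and deleting $v$ gives a simple graph that is not heavy. Hence $\deg(v)-\nu>a$, which proves (2). The unpaired neighbors of $v$ form a clique of size $\deg(v)-2\nu>2a-\deg(v)$. If $\deg(v)<k$, this exceeds $2k/3$, which proves (3).

Define $g(x)=ax-x^2/2$ for $x\le2k/3$ and $g(x)=b$ for $x\ge2k/3$. We will use the identity
\[
ax-x^2/2=b-(2k/3-x)(k-x)/2.
\]
Every proper subset $U$ of $V(H)$ satisfies $e(U)\le a|U|-g(|U|)$. For $|U|\le k$ this follows from $e(U)\le|U|^2/2$, and for $|U|>k$ it follows from the minimality of $H$. So if $U$ and $\Uc$ are nonempty and have sizes $x\le y$ in some order, then
\[
|\partial U|\ge g(x)+g(y)-b.
\]
If $y\ge2k/3$, the right side is $g(x)\ge\frac k2\min\{x,2k/3\}$. If $y<2k/3$, it equals
\[
\frac{kx}2+\frac{x(2k/3-x)-(k-y)(2k/3-y)}2\ge\frac{kx}2,
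\]
because $k-y<x\le y$. This proves (1).
\end{proof}

A \emph{routing} of a set $T\subseteq V(H)$ assigns nonnegative weights to paths in $H$ so that the paths between any two vertices of $T$ have total weight $1$, and the paths through any edge have total weight at most $2$.

\begin{lemma}\label{lem:flow}
If $H$ is as in Lemma~\ref{lem:core}, then some set $T$ of $k$ vertices of $H$ has a routing.
\end{lemma}
\begin{proof}
We will choose a set $T_0\subseteq T$ of \emph{senders}, a demand $\rho\colon V(H)\to[0,1]$ supported on $T$, and a capacity $c\colon E(H)\to\mathbb R_{\ge0}$. Put $\beta(u)=\rho(T)/\deg(u)$ for $u\in T_0$ and $\beta(u)=0$ otherwise.

A sender $u$ first sends $\beta(u)$ along each of its edges. This creates a supply $p_u$, equal to $\beta(u)$ on $N(u)$ and to $0$ elsewhere. The sender then moves this supply to the demand $\rho$ by a flow in which each edge $e$ carries at most $c(e)/|T_0|$. By the max-flow min-cut theorem, such a flow exists provided that
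\begin{equation}\label{eq:cut}
c(\partial U)/|T_0|\ge p_u(U)-\rho(U)\qquad\text{for all }U\subseteq V(H).
\end{equation}
Decomposing the flow and shortening walks to paths gives $u$--$v$ paths of total weight $\rho(v)$ for each $v\ne u$. Summed over all senders, an edge $xy$ carries at most $\beta(x)+\beta(y)+c(xy)$.

For a given $U$, write $t_1=|T_0\cap U|$, $t_2=|T_0\setminus U|$, and $s=\min\{|U|,|\Uc|,2k/3\}$. At most $t_1t_2$ edges of $\partial U$ have both ends in $T_0$. Note also that $p_u(U)-\rho(U)\le\rho(\Uc)$.

\medskip\noindent\emph{Case 1: $H$ has minimum degree at least $k$.}
Let $T=T_0$ be any $k$ vertices, let $\rho=1/2$ on $T$, and let $c(xy)=2-\beta(x)-\beta(y)$. Since $\beta\le1/2$,
\[
p_u(U)-\rho(U)\le\tfrac12\min\{|U|,t_2\}\le\tfrac12\min\{|U|,|\Uc|\}.
\]
We have $c\ge1$, so $c(\partial U)/k\ge s/2$. This proves \eqref{eq:cut} if $s<2k/3$. If $s=2k/3$, we use that $c\ge3/2$ on edges with at most one end in $T$. This gives
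\[
c(\partial U)\ge\frac32\cdot\frac{k^2}3-\frac{t_1t_2}2\ge\frac{k(k-t_1)}2=\frac{kt_2}2,
\]
and \eqref{eq:cut} holds again. Each pair in $T$ receives weight $1/2$ from each of its members, so we have a routing.

\medskip\noindent\emph{Case 2: $H$ has a clique $Q$ of size $2k/3$.}
Let $T_0$ be any $k/3$ vertices outside $Q$, and let $T=Q\cup T_0$. Give each edge inside $Q$ weight $1$ as the path between its ends. Let $\rho=1$ on $Q$ and $\rho=1/2$ on $T_0$. Then $\rho(T)=5k/6$, so $\beta\le1$. Let $c=1$ on the edges inside $Q$, and $c(xy)=2-\beta(x)-\beta(y)$ on all other edges. Then $c\ge0$, and $c\ge1$ except on edges inside $T_0$. As $t_1,t_2\le k/3$,
\[
\frac{c(\partial U)}{|T_0|}\ge\frac3k\bigl(|\partial U|-t_1t_2\bigr)\ge\frac{3s}2-\min\{t_1,t_2\}.
\]
On the other hand,
\[
p_u(U)-\rho(U)\le\min\Bigl\{|U|-\frac{t_1}2,\ |\Uc|-\frac{t_2}2,\ \frac{5k}6-\frac{t_1}2\Bigr\}.
\]
According as $s$ equals $|U|$, $|\Uc|$, or $2k/3$, inequality \eqref{eq:cut} now follows from $t_1\le|U|$, $t_2\le|\Uc|$, or $t_1\le k/3$. Every pair in $T$ receives weight $1$, and every edge carries at most $2$.
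\end{proof}

We next round the routing. The regularity lemma spreads its weight so that Theorem~\ref{thm:kahn} applies.

\begin{lemma}\label{lem:round}
Let $C\ge1$ and $\eta>0$, and let $k$ be sufficiently large. If $H$ has at most $Ck$ vertices and a $k$-set $T\subseteq V(H)$ has a routing, then $2H$ immerses a graph on $T$ with at most $\eta k^2$ non-edges.
\end{lemma}
\begin{proof}
Choose a routing of $T$ with maximum total weight on paths of length one. We claim that every edge $uv$ inside $T$ has weight $1$ as a path. Otherwise some longer $u$--$v$ path $R$ has positive weight. If the edge $uv$ carries less than $2$, move a little weight from $R$ to $uv$. If it carries $2$, then some longer path $R'$ through $uv$ has positive weight. Move a little weight from $R$ to $uv$, and the same amount from $R'$ to a path in $(R'-uv)\cup R$ with the same ends as $R'$. Either change contradicts our choice.

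Use one copy of each edge inside $T$ to join its ends. Let $F$ be the set of non-adjacent pairs in $T$, and keep only the weighted paths for these pairs. By an \emph{element} we mean an edge of $H$ or a pair in $F$. The elements of a path are its edges and the pair of its ends; they form a cycle of length at least three. Give capacity $1$ to the elements inside $T$ and capacity $2$ to the others. The paths have total weight $|F|$ and respect these capacities.

Choose constants $1/k\ll\xi\ll\gamma\ll\delta\ll1/L\ll\eta,1/C$. Take a $\xi$-regular partition of $H$ with an exceptional set and at least $1/\xi$ clusters, each cluster contained in $T$ or disjoint from $T$. A regular pair of clusters in $T$ is also regular for $F$. Call an element \emph{useful} if it lies between two clusters that form a regular pair in which its graph, $H$ or $F$, has density at least $\delta$. Only $\mathcal O(\delta C^2k^2)$ elements are not useful. Discard the paths that have such an element, and the paths with more than $L$ edges. The weight lost is $\mathcal O((\delta+1/L)C^2k^2)$.

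Direct each remaining path arbitrarily, and let its \emph{type} be the sequence of clusters containing its vertices. For a type $\sigma$ that occurs, let $x_\sigma$ be its total weight. Let $\mathcal P_\sigma$ be the set of all directed paths of type $\sigma$ in $H$ whose ends form a pair in $F$. If $\sigma$ has $r$ terms, the counting lemma gives $|\mathcal P_\sigma|=\Theta(k^r)$.

Consider one of the $r$ positions on the cycle of elements. Let $N$ be the number of elements of the appropriate graph between the two clusters at that position. By the counting lemma again, all but $\gamma N$ of these elements occupy that position in $(1\pm\gamma)|\mathcal P_\sigma|/N$ members of $\mathcal P_\sigma$. Remove the members of $\mathcal P_\sigma$ that have one of the exceptions in some position. This removes a proportion at most $2\gamma(L+1)$. Give each remaining member weight $x_\sigma/((1+\gamma)|\mathcal P_\sigma|)$.

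The new load on an element is at most the average old load on the elements of the same graph between the same two clusters. These all have the same capacity, so the capacities are still respected. Two distinct elements span at least three vertices, so they lie together in $\mathcal O(k^{r-3})$ members of $\mathcal P_\sigma$. Since $x_\sigma\le k^2$ and the number of types is bounded, the paths containing both have total weight $\mathcal O(1/k)$.

Form a hypergraph whose vertices are the pairs in $F$ and the unused edges of $2H$. Each path, together with a choice of one unused copy of each of its edges, gives a hyperedge. Divide the weight of the path equally among these choices. The resulting weighting satisfies the hypotheses of Theorem~\ref{thm:kahn} and has total weight at least $|F|-\eta k^2/2$. So there is a matching of size at least $|F|-\eta k^2$, and it gives the remaining paths of the immersion.
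\end{proof}

Lemmas~\ref{lem:core}, \ref{lem:flow}, \ref{lem:round}, and~\ref{lem:complete} together give the following.

\begin{proposition}\label{prop:small}
Let $C\ge1$ and $\eps>0$, and let $k$ be a sufficiently large multiple of $6$. Every graph with at most $Ck$ vertices and average degree at least $5k/3$ contains a half-integral $K_t$-immersion for all $t\le(1-\eps)k$.
\end{proposition}

\section{Reducing to small graphs}

We now prove Theorem~\ref{thm:degree}. A nearly regular graph has either a small subgraph of almost the same average degree or a large subgraph with good expansion. In the second case we join random vertices by random walks, and few of the walks collide.

\begin{proposition}\label{prop:large}
For every $0<\eta\le1/10$ there is $C$ such that the following holds for all sufficiently large $d$. If every degree of $G$ is $d$ or $d+1$, then either
\begin{enumerate}
\item $G$ has a subgraph with at most $Cd$ vertices and average degree at least $(1-\eta)d$, or
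\item $G$ immerses $K_{\lceil3d/5\rceil}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi(x)=\min\{1,(d/x)^{1/10}\}$. Choose a nonempty set $U\subseteq V(G)$ maximizing
\[
2e(U)/|U|+\eta d\,\psi(|U|).
\]
Put $H=G[U]$ and $n=|U|$. Comparison with $V(G)$ shows that $H$ has average degree $\bar d\ge(1-\eta)d$. So we may assume $n>Cd$, where $C\ge2$ will be chosen later. From now on we work in $H$. The positive constants $c_0,c_1,K$ below depend only on $\eta$.

Let $S\subseteq U$ with $0<|S|\le n/2$. By the choice of $U$,
\[
2e(S)\le|S|\bigl(\bar d-\eta d(\psi(|S|)-\psi(n))\bigr)
\quad\text{and}\quad
2e(U\setminus S)\le\bar d\,(n-|S|).
\]
Hence $2|\partial S|\ge\eta d|S|(\psi(|S|)-\psi(n))$. Moreover, $\psi(n)\le2^{-1/10}\psi(|S|)$.

Let $P$ be the transition matrix of the walk that moves to each neighbor with probability $1/(2d+2)$ and otherwise stays where it is. Then $P$ is symmetric and its eigenvalues lie in $[0,1]$. We have shown that, for some $c_0\le1/2$,
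\begin{equation}\label{eq:expand}
\Phi(S)\ge c_0\psi(|S|)\qquad\text{whenever }0<|S|\le n/2.
\end{equation}
In particular, each step is a move with probability at least $c_0$, and $H$ has minimum degree at least $c_0d$. Let $\pi$ be the uniform distribution on $U$. The next claim follows the spectral profile argument of~\cite{GMT}.

\begin{claim}\label{claim:decay}
If $f$ is a probability vector with entries at most $1/(c_0d)$, then $\|P^jf-\pi\|^2\le K/(d(j+1)^5)$ for all $j\ge0$.
\end{claim}
\begin{proof}
Let $g=P^jf$ and $v=\|g-\pi\|^2$. The entries of $g$ are at most $1/(c_0d)$, so $v\le\|g\|^2\le1/(c_0d)$. We may assume $v>0$.

Suppose $v\ge8/n$, and let $h=\max\{g-v/4,0\}$. Its support has size at most $4/v\le n/2$. Also $\|h\|^2\ge\|g\|^2-v/2\ge v/2$ and $\mathcal E(g)\ge\mathcal E(h)$. We apply Theorem~\ref{thm:cheeger}(1) to $h$. If instead $v<8/n$, we apply Theorem~\ref{thm:cheeger}(2) to $g-\pi$. In both cases \eqref{eq:expand} gives
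\[
\mathcal E(g)\ge c_0^2\,\psi(8/v)^2\,v/4\ge c_1v(dv)^{1/5}.
\]
As the eigenvalues of $P$ lie in $[0,1]$, we have $\|Pg-\pi\|^2\le v-\mathcal E(g)$. So the numbers $y_j=d\|P^jf-\pi\|^2$ satisfy $y_{j+1}\le y_j(1-c_1y_j^{1/5})$. While they are positive, this gives $y_{j+1}^{-1/5}\ge y_j^{-1/5}+c_1/5$. The claim follows since $y_0\le1/c_0$.
\end{proof}

Put $L=2\lceil(n/d)^{1/4}\rceil$, so that $dL^2/n\le16/\sqrt C$. After its first move, a walk from a vertex $z$ is uniform on $N(z)$. By Claim~\ref{claim:decay} and the Cauchy--Schwarz inequality, its distribution after $L$ steps is within total variation distance
\[
(1-c_0)^{L/2}+\sqrt{\frac{Kn}{d(L/2)^5}}\le\theta:=(1-c_0)^{C^{1/4}}+\sqrt K\,C^{-1/8}
\]
of $\pi$. Thus any two walks of $L$ steps can be coupled so that they end at the same vertex with probability at least $1-2\theta$.

Let $k=\lceil2d/3\rceil$, and let $Y$ be the set of vertices of degree at least $k$ in $H$. Since $\bar d\ge9d/10$ and all degrees are at most $d+1$, we have $|Y|\ge n/2$. For each $u\in Y$ fix a set $N_u$ of $k-1$ neighbors of $u$.

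Choose a uniformly random $k$-subset $T$ of $Y$. For each $u\in T$, label the vertices of $N_u$ as $z(u,v)$ for $v\in T\setminus\{u\}$. Independently for each pair $\{u,v\}\subseteq T$, run coupled walks of $L$ steps from $z(u,v)$ and $z(v,u)$. We say that the pair \emph{fails} if
\begin{enumerate}
\item[(a)] its walks end at different vertices,
\item[(b)] $z(u,v)$ or $z(v,u)$ lies in $T$,
\item[(c)] one of its walks traverses an edge incident with $T$, or
\item[(d)] one of its walks shares an edge with a walk of another pair.
\end{enumerate}
If a pair does not fail, then its two walks and the edges $uz(u,v)$ and $vz(v,u)$ contain a $u$--$v$ path. These paths are edge-disjoint. The expected number of failures of type (a) is at most $\theta k^2$, and that of type (b) is at most $k^3/|Y|\le2k^2/C$.

For the other two types, let $f_u$ be the uniform distribution on $N_u$, and put
\[
\Gamma_u=\sum_{j=0}^{L-1}P^jf_u,\qquad\Gamma=\sum_{u\in T}\Gamma_u.
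\]
Given $T$, the expected number of traversals of an edge $xy$ by all the walks is
\[
\lambda(xy)=\frac{k-1}{2d+2}\bigl(\Gamma(x)+\Gamma(y)\bigr).
\]
Hence $\Lambda:=\sum_e\lambda(e)^2\le d\|\Gamma\|^2$. Given $T$, the walks of different pairs are independent, so the expected number of failures of type (d) is at most $\Lambda$. At most $k(d+1)\le d^2$ edges are incident with $T$. By the Cauchy--Schwarz inequality, the expected number of failures of type (c) is therefore at most $d\sqrt\Lambda$.

It remains to bound the mean of $\Lambda$. Claim~\ref{claim:decay} gives $\|\Gamma_u\|\le2\sqrt{K/d}+L/\sqrt n$. Every entry of $\sum_{u\in Y}f_u$ is at most $(d+1)/(k-1)\le2$, so every entry of $\sum_{u\in Y}\Gamma_u$ is at most $2L$. The entries of each $\Gamma_u$ sum to $L$, and thus $\sum_{u,u'\in Y}\langle\Gamma_u,\Gamma_{u'}\rangle\le2L^2|Y|$. Two given vertices of $Y$ both lie in $T$ with probability at most $(k/|Y|)^2$. Therefore
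\[
\mathbb E\,\Lambda\le d\Bigl(k\Bigl(\frac{8K}d+\frac{2L^2}n\Bigr)+\frac{2k^2L^2}{|Y|}\Bigr)\le8Kd+\frac{96k^2}{\sqrt C}.
\]

Choose $C$ and then $d$ sufficiently large. Since $\mathbb E\sqrt\Lambda\le\sqrt{\mathbb E\Lambda}$, the expected number of failing pairs is at most $10^{-4}k^2$. So $G$ immerses a $k$-vertex graph with at most $10^{-4}k^2$ non-edges. By Lemma~\ref{lem:complete} it immerses $K_t$ for all $t\le0.93k$, and $0.93k\ge0.62d\ge\lceil3d/5\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that a vertex $v$ has degree at least $d+2$. If $N(v)$ is a clique, we are done. Otherwise split off the edges from $v$ to two non-adjacent neighbors. The graph stays simple, the degree of $v$ drops by two, and no other degree changes. By repeating this, we may assume that every degree is $d$ or $d+1$.

Apply Proposition~\ref{prop:large} with $\eta$ small in terms of $\eps$. In outcome (2) we are done. In outcome (1), let $k$ be the largest multiple of $6$ with $5k/3\le(1-\eta)d$. The subgraph has at most $2Ck$ vertices. Proposition~\ref{prop:small} gives a half-integral $K_t$-immersion for all $t\le(1-\eta)k$, and $(1-\eta)k\ge(3/5-\eps)d$ for large $d$.
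\end{proof}

\section{Forbidding a half-integral $K_t$-immersion}

We can now deduce the main theorem, which we recall here.

\begin{restated}
For every $\eps>0$ and every sufficiently large $t$, every graph with no half-integral immersion of $K_t$ is $\lfloor(1+\eps)t\rfloor$-colorable.
\end{restated}
\begin{proof}
Let $k=\lfloor(1+\eps)t\rfloor$, and suppose that $G$ is not $k$-colorable. By passing to an induced subgraph, we may assume that $G\setminus v$ is $k$-colorable for every vertex $v$. Then $N(v)$ is $k$-colorful in $G\setminus v$, since otherwise some $k$-coloring would extend to $v$.

If some vertex $v$ has degree at most $5k/3$, apply Theorem~\ref{thm:colorful} to $G\setminus v$. Otherwise apply Theorem~\ref{thm:degree} to $G$ with $d=\lceil5k/3\rceil$. In both cases $G$ contains a half-integral immersion of a clique on $(1-o(1))k$ vertices. For large $t$ this is at least $t$.
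\end{proof}

\end{document}
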